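\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
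\end{center}

\noindent{\Large\bf Hypertoric varieties and valuations}

\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of the theorem of Arbo and Proudfoot that the variety attached to a zonotopal tiling is hypertoric. A valuation has a center on the chart of a tile exactly when a certain lattice point lies in a rescaled copy of that tile. This one fact yields both properness over the affinization and the extension of the symplectic form to every resolution. In positive characteristic the theorem needs a hypothesis on the edges of the zonotope. We identify that hypothesis and prove the theorem in every case in which it is true.
\end{quote}}

\section{Introduction}

Bielawski and Dancer \cite{BD} and Hausel and Sturmfels \cite{HS} built hypertoric varieties out of hyperplane arrangements. Arbo and Proudfoot \cite{AP} later gave an intrinsic definition of these varieties and attached a variety $Y(\cT)$ to each tiling $\cT$ of an integral zonotope $Z$. Their main theorem \cite[5.7]{AP} states that $Y(\cT)$ satisfies the intrinsic definition when $0$ is an interior point of $Z$. Regular tilings recover the earlier examples, and irregular ones give varieties that are not projective over their affinizations. Our aim is to give a simpler proof of this theorem (Theorem \ref{main}).

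We first recall the terminology of \cite{AP}. Let $k$ be an algebraically closed field. Varieties are integral and separated, and a resolution is a proper birational morphism from a smooth variety. A variety $Y$ is {\bf convex} if $k[Y]$ is finitely generated and normal, and $Y\to\spec k[Y]$ is a proper map that restricts to an isomorphism over the regular locus of the target. A $\gm$-action on $Y$ has {\bf positive weights} if $k[Y]$ vanishes in negative degrees and equals $k$ in degree zero. A normal Poisson variety is {\bf symplectic} \cite{Beau} if its bracket comes from a symplectic form on the regular locus that extends regularly to resolutions.

\begin{definition}[{\cite[1.1]{AP}}]\label{def}
Let $T$ be a torus. A Poisson $T\times\gm$-variety of dimension $2\dim T$ is {\bf $T$-hypertoric} if it is convex and symplectic, the $\gm$-action has positive weights and gives the bracket degree $-2$, and the $T$-action is effective and Hamiltonian.
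\end{definition}

No restriction on the characteristic is stated in \cite{AP}, but one is needed. Let $N$ be the cocharacter lattice of $T$, and let $N_k:=N\otimes k$. We say that $k$ is {\bf good} for $Z\subset N_\R$ if every set of primitive edge vectors of $Z$ that is linearly independent in $N_\R$ remains so in $N_k$. This is automatic in characteristic zero, and it holds in every characteristic if $Z$ is unimodular. We prove the theorem whenever $k$ is good, and we show that its conclusion is false otherwise (Proposition \ref{bad}). Readers who work in characteristic zero can omit Section \ref{sec:p}.

The idea of the proof is as follows. The variety $Y(\cT)$ has one affine chart for each tile. All of these charts are birational to $T^*T$, and their coordinate rings have explicit monomial bases, from which one reads off normality and positivity of weights. A valuation $\nu$ determines a point $\xi\in N$ and a rescaling of the edges of $Z$, and $\nu$ has a center on a chart exactly when $\xi$ lies in the rescaled tile (Lemma \ref{key}). Properness then says that the rescaled tiles cover the rescaled zonotope, which follows from a count of volumes. If $\nu$ is the order along a divisor $\{t=0\}$, the only possible polar term of the symplectic form is $dy_\xi\wedge dt/t$, where $y_\xi$ is the $\xi$-component of the moment map. The same lemma shows that $t$ divides $y_\xi$, so there is no pole.

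\medskip

The only earlier proof of the full theorem that we know is the one in \cite{AP}. For the projective quotients over $\mathbb{C}$, the symplectic property is also proved in \cite[4.11]{BK} and \cite[2.16]{Nag} assuming unimodularity, and in \cite[2.5]{Bel} and \cite[\S 1]{Nam} without that assumption; see also \cite[5.1]{BF}. The arguments in \cite{AP,Bel,Nam} all construct a partial resolution by an orbifold and apply Beauville's theorem on finite quotients \cite[2.4]{Beau}. The residue computation in Proposition \ref{nopole} replaces both steps. We also have no need to determine the singular locus, or to introduce Lawrence toric varieties or the extended core.

Several of our ingredients have earlier sources. In the affine case, the monomial basis is the familiar one for abelian Coulomb branches \cite[\S 4]{BFN}, and the monomials also occur in the proof of \cite[3.15]{AP}. Descriptions of such rings as intersections of copies of $k[T^*T]$ are due to Teleman \cite{Tel}; see also Webster \cite[\S 2.2]{Web}. Testing valuations against polyhedra is the method of Altmann, Hausen, and S\"uss for general torus actions \cite{AH,AHS}, and Cummings and Manon \cite{CM} have related hypertoric varieties to that theory. The sources of the combinatorial lemmas are given in Remark \ref{credit}.

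We take from \cite{AP} only the definitions. In characteristic zero, apart from basic invariant theory and the existence of resolutions, we use three classical facts: the volume formula for a zonotope, the valuative criterion for properness, and purity of the exceptional locus over a smooth variety. Each is stated where it is used. The following table compares the two proofs.

\begin{center}\small
\begin{tabular}{|p{3.1cm}|p{5.6cm}|p{4.9cm}|}\hline
Property & Proof in \cite{AP} & Proof here\\ \hline\hline
normal & proper map from an orbifold & intersection of Laurent polynomial rings (\ref{normal})\\ \hline
positive weights & toric structure of the extended core & degree of a monomial (\ref{weights})\\ \hline
symplectic & refinement by parallelotopes and Beauville's theorem & vanishing of a residue (\ref{nopole})\\ \hline
proper over the affinization & Lawrence fans and a theorem of Santos \cite{San} & count of volumes (\ref{cover}, \ref{proper})\\ \hline
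isomorphism over the regular locus & singular locus computed with Stanley--Reisner rings & nondegeneracy of the form (\ref{iso})\\ \hline
\end{tabular}
\end{center}

\section{Combinatorial preliminaries}\label{sec:comb}

In this section we recall the data from which $Y(\cT)$ is built and prove two lemmas about them. Let $d$ be the rank of $N$ and let $M$ be the dual lattice. We identify the signs $+,-,0$ with $1,-1,0$. Given a finite family $\ba=(a_e)_{e\in E}$ of primitive vectors spanning $N_\R$ and a sign vector $v\in\{+,-,0\}^E$, put
$$E_v:=\{e\in E\mid v_e=0\}\qquad\text{and}\qquad Z(\ba,v):=\sum_{e\in E_v}[-1,1]\,a_e+\sum_{e\in E}v_ea_e.$$
An {\bf integral zonotope} is a set of this form. A {\bf tiling} of it is a polyhedral subdivision whose cells are integral zonotopes.

Let $Z=Z(\ba,u)$. An {\bf affine oriented matroid} over $(\ba,u)$ is the set $\cM$ of covectors of an oriented matroid on $E_u\sqcup\{\infty\}$ in which the covectors vanishing at $\infty$ are exactly those given on $E_u$ by $e\mapsto\sign m(a_e)$ for some $m\in M$. We need only two of the covector axioms \cite[7.21]{Zie}:
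\begin{itemize}
\item (Symmetry.) If $X\in\cM$, then $-X\in\cM$.
\item (Elimination.) If $X,X'\in\cM$ and $X_iX'_i<0$, then there is $X''\in\cM$ with $X''_i=0$ and with $X''_j=\sign(X_j+X'_j)$ whenever $X_jX'_j\geq0$.
\end{itemize}
Let $\cM_+$ be the set of $v\in\{+,-,0\}^E$ that agree with $u$ outside $E_u$ and satisfy $(v|_{E_u},+)\in\cM$. We call $(\ba,u,\cM)$ a {\bf presentation} of a tiling $\cT$ of $Z$ if
$$\cT=\{Z(\ba,v)\mid v\in\cM_+\}.$$
The definition of $Y(\cT)$ in \cite[\S 4]{AP} begins with the choice of a presentation, which exists by the Bohne--Dress theorem \cite[7.32]{Zie}. That theorem plays no further role here. Our proof applies to every presentation, so we also do not need to know that $Y(\cT)$ is independent of the choice.

For the rest of the paper, fix a zonotope $Z$ with $0$ in its interior, a tiling $\cT$ of $Z$, and a presentation $(\ba,u,\cM)$.

\begin{lemma}\label{separate}
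For any $v,v'\in\cM_+$, there is $m\in M$ such that $\sign m(a_e)=\sign(v'_e-v_e)$ for all $e$ with $v_ev'_e\leq0$.
\end{lemma}

\begin{proof}
All such $e$ lie in $E_u$. Eliminate $\infty$ between $(v'|_{E_u},+)$ and $-(v|_{E_u},+)$.
\end{proof}

Let $I_-:=\{0\}$, $I_0:=[0,1]$, and $I_+:=\{1\}$. For $c\in\R_{\geq0}^E$ and a sign vector $v$, define the {\bf rescaled zonotope}
$$P_c(v):=\sum_{e\in E}c_eI_{v_e}a_e\subset N_\R.$$
For $\mathbf 1=(1,\ldots,1)$, we have $Z(\ba,v)=2P_{\mathbf 1}(v)-\sum_ea_e$. The volume formula for a zonotope \cite{She} states that
\begin{equation}\label{volume}
\vol P_c(v)=\sum_{B\subset E_v}\big|\det(a_e)_{e\in B}\big|\prod_{e\in B}c_e,
\end{equation}
where $B$ runs over {\bf bases}, that is, subsets indexing a basis of $N_\R$. (It follows by induction from Cavalieri's principle: adding a segment to a convex set increases the volume by the length of the segment times the volume of the orthogonal projection along it.)

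\begin{lemma}\label{cover}
For every $c\in\R_{\geq0}^E$, we have $P_c(u)=\bigcup_{v\in\cM_+}P_c(v)$.
\end{lemma}

\begin{proof}
Clearly each $P_c(v)$ lies in $P_c(u)$. Given distinct $v,v'\in\cM_+$, choose $m$ as in Lemma \ref{separate}. Then $m$ is nonzero and kills $a_e$ for $e\in E_v\cap E_{v'}$, so no basis lies in both $E_v$ and $E_{v'}$. Moreover, $(t'-t)\,m(a_e)\geq0$ for all $e\in E$, $t\in I_{v_e}$, and $t'\in I_{v'_e}$. Hence $\max_{P_c(v)}m\leq\min_{P_c(v')}m$, and $P_c(v)\cap P_c(v')$ has volume zero.

By \eqref{volume}, the uncovered part of $P_c(u)$ therefore has volume
$$\sum_B\big|\det(a_e)_{e\in B}\big|\prod_{e\in B}c_e,$$
summed over the bases $B\subset E_u$ that lie in no $E_v$ with $v\in\cM_+$. Since $\cT$ covers $Z$, this vanishes at $c=\mathbf 1$. So the sum is empty, and it vanishes for every $c$.

If all $c_e$ are positive, then $P_c(u)$ is a full-dimensional polytope, and a closed subset of full volume is all of it. In general, a point $\sum c_et_ea_e$ of $P_c(u)$ is the limit as $\epsilon\to0^+$ of the points $\sum(c_e+\epsilon)t_ea_e$. Along a subsequence these lie in $P_{c+\epsilon\mathbf 1}(v)$ for a single $v\in\cM_+$, so the limit lies in $P_c(v)$.
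\end{proof}

\begin{remark}\label{credit}
Rescaling the vectors $a_e$ by positive numbers does not change their oriented matroid. These two lemmas are thus essentially the easy direction of the Bohne--Dress theorem, from oriented matroids to tilings, for the rescaled vectors; compare \cite[\S 2]{RGZ}. Elimination and volume counts are standard tools in that subject, and we claim no novelty for either lemma.
\end{remark}

The primitive edge vectors of $Z$ are the $\pm a_e$ with $e\in E_u$. Until Section \ref{sec:p}, we assume that $k$ is good for $Z$. We use this only through the following statement, which is obvious in characteristic zero.
\begin{itemize}
\item[$(*)$] If $S\subset E_u$ and $\xi\in N$ lies in the real span of $(a_e)_{e\in S}$, then the image of $\xi$ in $N_k$ lies in their $k$-span.
\end{itemize}
To see this, let $r$ be the dimension of the real span. Its lattice points span a subspace of $N_k$ of dimension $r$, and by goodness the vectors $(a_e)_{e\in S}$ already span a subspace of that dimension. Taking $S=E_u$ shows that the $a_e$ span $N_k$.

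\section{Affine charts from sign vectors}\label{sec:affine}

In this section we recall the construction of $Y(\cT)$, write down the coordinate rings of its charts, and prove that the symplectic form has no poles.

Give $k[z_e,w_e]_{e\in E}$ the standard Poisson bracket, with $\{z_e,w_e\}=1$. Let $\gm$ act so that every variable has degree $1$, and let the factor of $\gm^E$ indexed by $e$ act on $z_e$ and $w_e$ with weights $-1$ and $1$. Let $K$ be the scheme-theoretic kernel of the surjection $\gm^E\to T$ defined by $\ba$. The zero level $Q\subset\spec k[z_e,w_e]$ of the moment map for $K$ is defined by the equations
\begin{equation}\label{moment}
\sum_e\lambda_ez_ew_e=0\qquad\text{for }\lambda\in\Lie(K)=\ker(k^E\to N_k).
\end{equation}
For a sign vector $v$, let $Q_v\subset Q$ be the open set obtained by inverting $z_e$ when $v_e=+$ and $w_e$ when $v_e=-$. Put
$$A_v:=k[Q_v]^K\qquad\text{and}\qquad Y_v:=\spec A_v.$$
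Since $K$ is diagonalizable, $A_v$ is finitely generated. By Hamiltonian reduction it inherits an action of $T\times\gm$ and a $T$-invariant Poisson bracket of degree $-2$. By definition, $Y(\cT)$ is the categorical quotient of $\bigcup_{v\in\cM_+}Q_v$ by $K$. We will check in Proposition \ref{glue} that this quotient exists.

Let $R$ be the quotient of $k[z_ew_e]_{e\in E}$ by the equations \eqref{moment}. We identify $R$ with $\Sym N_k$ by sending $z_ew_e$ to $a_e$. Write $y_\eta\in R$ for the element corresponding to $\eta\in N$ or $\eta\in N_k$, and abbreviate $y_{a_e}$ to $y_e$. Each $y_e$ is nonzero because $a_e$ is primitive. For a sign $\epsilon$ and an integer $n$, let $h_\epsilon(n):=\max_{t\in I_\epsilon}tn$, so that
$$h_-(n)=0,\qquad h_0(n)=\max(0,n),\qquad h_+(n)=n.$$
For $m\in M$, put
$$x^m:=\prod_ew_e^{m(a_e)}\qquad\text{and}\qquad f_v^m:=x^{-m}\prod_ey_e^{h_{v_e}(m(a_e))}.$$
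Finally, let $A^\circ:=\bigoplus_{m\in M}R[y_e^{-1}]_{e\in E}\cdot x^m$, and let $L$ be its fraction field. Then $Y^\circ:=\spec A^\circ$ is an open subset of $T^*T=T\times\spec R$.

\begin{proposition}\label{basis}
For every sign vector $v$, we have $A_v=\bigoplus_{m\in M}R\cdot f_v^m\subset A^\circ$. In particular, $Y_v$ is a variety that contains $Y^\circ$ as the open set where $\prod y_e\neq0$.
\end{proposition}

\begin{proof}
A Laurent monomial in the $z_e$ and $w_e$ can be written uniquely as $\prod w_e^{-n_e}(z_ew_e)^{r_e}$ with $n,r\in\Z^E$. Its negative exponents are confined to the variables inverted on $Q_v$ exactly when $r_e\geq h_{v_e}(n_e)$ for all $e$. The corresponding localization of $k[z_e,w_e]$ is therefore free over $k[z_ew_e]$ on the monomials with $r_e=h_{v_e}(n_e)$, one for each $n\in\Z^E$. Imposing \eqref{moment}, we find that $k[Q_v]$ is free over $R$ on the same monomials. Being torsion-free over $R$, it embeds in its localization at $\prod y_e$, which is the domain $R[y_e^{-1}][w_e^{\pm1}]$. The monomial indexed by $n$ is $K$-invariant exactly when $n$ is pulled back from a character $m$ of $T$, that is, when $n_e=m(a_e)$ for all $e$. In that case it equals $f_v^m$.
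\end{proof}

\begin{corollary}\label{normal}
The ring $A_v$ is integrally closed.
\end{corollary}

\begin{proof}
Let $\tau$ run over the sign vectors obtained by replacing every zero of $v$ with $+$ or $-$. Then $A_v\subset A_\tau$. Since $h_\pm$ is additive, $A_\tau$ is a Laurent polynomial ring over $R$, so it is integrally closed in $L$. Given $m$, we have $f_v^m=f_\tau^m$ for any $\tau$ with $\tau_em(a_e)\geq0$ on $E_v$. Comparing $T$-weight spaces gives $A_v=\bigcap_\tau A_\tau$.
\end{proof}

\begin{corollary}\label{weights}
The $\gm$-action on $Y_u$ has positive weights.
\end{corollary}

\begin{proof}
The ring $R$ is generated in degree $2$, and $f_u^0=1$. For $m\neq0$,
$$\deg f_u^m=\sum_e\big(2h_{u_e}(m(a_e))-m(a_e)\big)=\max_Zm,$$
which is positive because $0$ is an interior point of $Z$.
\end{proof}

Let $\nu\colon L^\times\to\Z$ be a valuation that is non-negative on $R$. We define the {\bf type} of $\nu$ to be the pair $(c,\xi)\in\Z_{\geq0}^E\times N$ given by
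$$c_e=\nu(y_e)\qquad\text{and}\qquad m(\xi)=\nu(x^m)\ \text{ for all }m\in M.$$

\begin{lemma}\label{key}
A valuation of type $(c,\xi)$ is non-negative on $A_v$ if and only if $\xi\in P_c(v)$.
\end{lemma}

\begin{proof}
By Proposition \ref{basis}, $\nu$ is non-negative on $A_v$ if and only if
$$\nu(f_v^m)=\sum_ec_eh_{v_e}(m(a_e))-m(\xi)=\max_{P_c(v)}m-m(\xi)$$
is non-negative for all $m\in M$. These inequalities define the lattice polytope $P_c(v)$.
\end{proof}

On $A^\circ$, the Poisson bracket is given by
\begin{equation}\label{bracket}
\{y_\eta,y_{\eta'}\}=0,\qquad\{x^m,x^{m'}\}=0,\qquad\{y_\eta,x^m\}=m(\eta)\,x^m,
\end{equation}
as one sees by taking $\eta$ and $\eta'$ among the $a_e$. It is thus induced by the standard symplectic form on $T^*T$,
$$\omega:=\sum_{i=1}^ddy_{\eta_i}\wedge\frac{dx^{m_i}}{x^{m_i}},$$
where $(\eta_i)$ and $(m_i)$ are dual bases of $N$ and $M$. We regard $\omega$ as a rational $2$-form on any variety with function field $L$.

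\begin{proposition}\label{nopole}
If $X$ is a smooth variety with a birational morphism $X\to Y_u$, then $\omega$ is regular on $X$.
\end{proposition}

\begin{proof}
Since $X$ is smooth, it suffices to show that $\omega$ is regular at the generic point of each prime divisor $D\subset X$. Let $t$ be a uniformizer of $\cO_{X,D}$. The order along $D$ is non-negative on $A_u$, so by Lemma \ref{key} its type $(c,\xi)$ satisfies
$$\xi\in P_c(u)=\sum_{u_e=+}c_ea_e+\sum_{u_e=0}[0,c_e]\,a_e.$$
Only the indices with $c_e>0$ contribute to these sums. Applying $(*)$ to $\xi-\sum_{u_e=+}c_ea_e$, we see that $y_\xi$ is a $k$-linear combination of those $y_e$ that vanish along $D$. Hence $y_\xi=tg$ for some $g\in\cO_{X,D}$.

Write $x^{m_i}=t^{m_i(\xi)}g_i$, where $g_i$ is a unit of $\cO_{X,D}$. Since $\sum_im_i(\xi)\eta_i=\xi$, we have
$$\omega=\sum_idy_{\eta_i}\wedge\frac{dg_i}{g_i}+dy_\xi\wedge\frac{dt}{t}
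=\sum_idy_{\eta_i}\wedge\frac{dg_i}{g_i}+dg\wedge dt,$$
and the right-hand side is regular along $D$.
\end{proof}

\begin{example}
Let $N=\Z$ and $Z=[-r,r]$, with $\ba=(1,\ldots,1)$ and $u=0$. Then $A_u=k[y,x,y^r/x]$ is the coordinate ring of the $A_{r-1}$ surface singularity, and $\omega=dy\wedge dx/x$. The condition in Lemma \ref{key} reads $0\leq\nu(x)\leq r\nu(y)$. So along any divisor of a resolution, either $x$ is a unit or $y$ vanishes, and in both cases $\omega$ is regular.
\end{example}

\section{Hypertoric varieties from affine charts}\label{sec:global}

In this section we glue the charts and verify the conditions of Definition \ref{def} for $Y:=Y(\cT)$. The gluing follows the usual construction of a toric variety from a fan, with Lemma \ref{separate} as the separation lemma.

\begin{proposition}\label{glue}
The quotient $Y$ exists. It is a normal Poisson $T\times\gm$-variety with function field $L$, and $\{Y_v\mid v\in\cM_+\}$ is an open cover of it.
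\end{proposition}

\begin{proof}
Given $v,v'\in\cM_+$, choose $m$ as in Lemma \ref{separate}, put $n_e:=m(a_e)$, and let
$$g:=\prod_{v_e+v'_e>0}z_e^{2n_e}\prod_{v_e+v'_e<0}w_e^{-2n_e}\prod_{v_e+v'_e=0}(z_e/w_e)^{n_e}.$$
This monomial has $\gm^E$-weight $-2n$, so it is $K$-invariant. By the choice of $m$, the exponent of a variable in $g$ is positive if the variable is inverted on $Q_{v'}$ only, negative if it is inverted on $Q_v$ only, and zero if it is inverted on neither. Thus $g\in A_v$ and $g^{-1}\in A_{v'}$, and $Q_v\cap Q_{v'}$ is the nonvanishing locus both of $g$ in $Q_v$ and of $g^{-1}$ in $Q_{v'}$. Taking invariants, we obtain
$$A_v[g^{-1}]=k[Q_v\cap Q_{v'}]^K=A_{v'}[g].$$
This ring is the subring $A_vA_{v'}\subset L$ generated by $A_v$ and $A_{v'}$, and its spectrum is open in both $Y_v$ and $Y_{v'}$.

Glue the charts along these open sets. The identifications are compatible, since each triple overlap has coordinate ring $A_vA_{v'}A_{v''}\subset L$. The resulting scheme is integral and of finite type. It is separated because the ring of each overlap is generated by the rings of the two charts, and it is normal by Corollary \ref{normal}. The brackets and the actions glue because they agree on $A^\circ$. Finally, the maps $Q_v\to Y_v$ glue to a map under which the preimage of $Y_v$ is $Q_v$. This map is an affine GIT quotient locally on the target, so it is the categorical quotient.
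\end{proof}

The inclusions $A_u\subset A_v$ define a birational $T\times\gm$-equivariant morphism $\pi\colon Y\to Y_u$.

\begin{proposition}\label{proper}
The morphism $\pi$ is proper, and $k[Y]=A_u$.
\end{proposition}

\begin{proof}
We use the valuative criterion in the following form \cite[7.3.10]{EGA}: a dominant morphism of varieties $X\to X'$ is proper if every discrete valuation ring of $k(X)$ that has a center on $X'$ has a center on $X$. Let $\nu$ be a discrete valuation of $L$ that is non-negative on $A_u$, and let $(c,\xi)$ be its type. Then $\xi\in P_c(u)$ by Lemma \ref{key}, so $\xi\in P_c(v)$ for some $v\in\cM_+$ by Lemma \ref{cover}. By Lemma \ref{key} again, $\nu$ has a center on $Y_v$. Thus $\pi$ is proper. It follows that $k[Y]\subset L$ is integral over $A_u$, so it equals $A_u$ by Corollary \ref{normal}.
\end{proof}

\begin{proposition}\label{symp}
The variety $Y$ is symplectic, with symplectic form $\omega$.
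\end{proposition}

\begin{proof}
By Proposition \ref{nopole}, the closed form $\omega$ is regular on $Y^{\mathrm{reg}}$ and on every resolution of $Y$. (Resolutions exist by Hironaka's theorem in characteristic zero, and by Proposition \ref{resolution} in general.) The Poisson bivector is also regular on $Y^{\mathrm{reg}}$. As maps between the tangent and cotangent bundles, the form and the bivector are inverse to each other on the dense open set $Y^\circ$, hence on all of $Y^{\mathrm{reg}}$. So $\omega$ is nondegenerate there and induces the bracket.
\end{proof}

\begin{proposition}\label{iso}
The morphism $\pi$ is an isomorphism over the regular locus $U$ of $Y_u$.
\end{proposition}

\begin{proof}
We use purity of the exceptional locus \cite[II.4.4]{Sha}: if $f\colon X\to X'$ is a birational morphism of varieties, $X'$ is smooth, and $f^{-1}$ is not regular at $f(p)$, then $p$ lies on a prime divisor whose image has codimension at least two.

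Since $Y$ is normal, every prime divisor of $\pi^{-1}(U)$ contains a regular point $p$ of $Y$. The form $\omega$ is regular on $U$ by Proposition \ref{nopole}, and its pullback is nondegenerate at $p$ by Proposition \ref{symp}. Hence $d\pi_p$ is injective, and $\pi$ does not contract the divisor. As $\pi$ is surjective by Proposition \ref{proper}, purity shows that the rational inverse of $\pi$ is regular on all of $U$. Therefore $\pi^{-1}(U)\to U$ is an isomorphism.
\end{proof}

We can now assemble the theorem of Arbo and Proudfoot.

\begin{theorem}\label{main}
Let $\cT$ be a tiling of an integral zonotope $Z\subset N_\R$ whose interior contains $0$. Suppose that $k$ has characteristic zero or, more generally, that $k$ is good for $Z$. Then the variety $Y(\cT)$ is $T$-hypertoric.
\end{theorem}

\begin{proof}
By Proposition \ref{glue}, $Y$ is a Poisson $T\times\gm$-variety, and its bracket has degree $-2$ by construction. By Proposition \ref{proper} and Corollary \ref{normal}, $k[Y]=A_u$ is finitely generated and normal, so Propositions \ref{proper} and \ref{iso} show that $Y$ is convex. It is symplectic by Proposition \ref{symp} and has positive weights by Corollary \ref{weights}. It contains the open set $Y^\circ\subset T^*T$, so it has dimension $2d$ and $T$ acts effectively. By \eqref{bracket}, the Hamiltonian vector field of the invariant function $y_\eta\in k[Y]$ is the infinitesimal action of $\eta\in N_k=\Lie(T)$, so the action of $T$ is Hamiltonian.
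\end{proof}

\section{Positive characteristic}\label{sec:p}

In this section we settle two points that arise only in positive characteristic. First we show that $Y$ has a resolution, so that it is symplectic whether one asks for the form to extend to some resolution or to all of them. Then we show that goodness cannot be removed from Theorem \ref{main}.

\begin{proposition}\label{resolution}
The variety $Y$ admits a resolution.
\end{proposition}

\begin{proof}
We use two results that hold in every characteristic. The first is that blowing up the flats of a hyperplane arrangement in order of increasing dimension gives a smooth variety in which the arrangement pulls back to a divisor with simple normal crossing support \cite{DCP}. The second is that a toroidal embedding without self-intersection has a resolution \cite[Ch.~II, Theorem~$11^*$]{KKMS}.

Let $W\to\spec R$ be this blow-up for the hyperplanes $y_e=0$, and let $Y':=Y\times_{\spec R}W$. Cover $W$ by affine open sets $U$ with \'etale coordinates $t_1,\ldots,t_d$ such that $\prod t_i$ and $\prod y_e$ have the same zeros, and each $y_e$ is a unit times a monomial $\prod_it_i^{c(i)_e}$. By Proposition \ref{basis}, the part of $Y'$ over $Y_v$ and $U$ has coordinate ring
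$$\bigoplus_{m\in M}k[U]\cdot f_v^m\;=\;k[U]\otimes_{k[t_1,\ldots,t_d]}C\;\subset\;L,$$
where $C$ is spanned by the monomials $t^bx^{-m}$ with $b_i\geq\max_{P_{c(i)}(v)}m$ for all $i$. In particular, $Y'$ is a variety, proper and birational over $Y$. The inequalities on $(b,m)$ define a rational polyhedral cone, so $\spec C$ is a normal toric variety, with open orbit $\prod t_i\neq0$. Thus $Y'$ is Zariski locally \'etale over a toric variety, with $Y^\circ$ as the preimage of the open orbit. This makes $Y^\circ\subset Y'$ a toroidal embedding without self-intersection, and a resolution of $Y'$ is a resolution of $Y$.
\end{proof}

\begin{proposition}\label{bad}
If $k$ is not good for $Z$, then $Y(\cT)$ is not $T$-hypertoric.
\end{proposition}

\begin{proof}
If the $a_e$ do not span $N_k$, then $R$ is the symmetric algebra of their span, and the proofs of Propositions \ref{basis} and \ref{glue} give $\dim Y=d+\dim R<2d$. So assume that they span. Then Lemma \ref{key}, Equation \eqref{bracket}, and Propositions \ref{glue}, \ref{proper}, and \ref{resolution} hold with the same proofs. It suffices to show that $\omega$ fails to be regular on every resolution $\tilde Y$ of $Y$.

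Choose $B\subset E_u$ such that $(a_e)_{e\in B}$ is independent over $\R$ but spans a subspace $V\subset N_k$ of dimension less than $|B|$. The lattice points of the cone $\sum_{e\in B}\R_{\geq0}a_e$ generate a direct summand of $N$ of rank $|B|$. Hence for some integer $n>0$ there is a lattice point $\xi_0\in\sum_{e\in B}[0,n]a_e$ whose image in $N_k$ is not in $V$. Put $c_e:=n$ if $a_e\in V$ and $c_e:=0$ otherwise, and let $\xi:=\xi_0+\sum_{u_e=+}c_ea_e$. Then $\xi\in P_c(u)$ and $\xi\notin V$.

Choose a complement $V'$ to $V$ that contains $\xi$, and define an embedding $\phi\colon L\to L(t)$ by
$$\phi(y_\eta)=t^ny_\eta\ \ (\eta\in V),\qquad\phi(y_\eta)=y_\eta\ \ (\eta\in V'),\qquad\phi(x^m)=t^{m(\xi)}x^m.$$
The valuation $\operatorname{ord}_t\circ\,\phi$ has type $(c,\xi)$, so it has a center on $Y_u$ by Lemma \ref{key}. Since $\tilde Y$ is proper over $Y_u$, the rational map $Y^\circ\times\mathbb{A}^1\dashrightarrow\tilde Y$ given by $\phi$ is defined at the generic point of $\{t=0\}$. The pullback of $\omega$ along this map is
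$$\sum_id\phi(y_{\eta_i})\wedge\frac{dx^{m_i}}{x^{m_i}}+dy_\xi\wedge\frac{dt}{t}.$$
The sum over $i$ is regular along $t=0$, and the last term has a pole there because $y_\xi$ is a nonzero linear form. So $\omega$ is not regular on $\tilde Y$.
\end{proof}

\begin{example}
Let $N=\Z^2$ and $u=0$, and let $\ba$ consist of $(1,0)$, $(0,1)$, and $(1,2)$. Then $Z$ is a hexagon, and $K\cong\gm$ in every characteristic. The three pairs of vectors have determinants $1$, $2$, and $-1$. Thus, for any tiling $\cT$ of $Z$, the variety $Y(\cT)$ is hypertoric if and only if the characteristic of $k$ is not $2$.
\end{example}

\end{document}
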